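\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}

\title{\bf Periodic solutions of a Kepler problem with time-dependent perturbation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boscaggin, Ortega and Zhao showed that a small $T$-periodic perturbation of the planar or spatial Kepler problem has as many $T$-periodic solutions as one wishes, if collisions are admitted. We give a short and self-contained proof, valid in every dimension. Each solution is found by minimizing a smooth function on a compact set of finite dimension. The function is the action of a regularized orbit closed up by a straight segment.
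\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 37J45, 70F05, 70F16.}

\section{Introduction}

Which periodic motions of the Kepler problem survive a perturbation is an old question in Celestial Mechanics. This note deals with the system
\begin{equation}\label{eq}
\ddot u=-\frac{u}{|u|^3}+\ve\,\nabla_uU(t,u,\ve),\qquad u\in\R^N,
\end{equation}
where $U$ is smooth and has period $T$ in $t$. Boscaggin, Ortega and Zhao \cite{BOZ} proved, for $N=2$ and $N=3$, that the number of $T$-periodic solutions exceeds any given integer once $\ve$ is small. No symmetry or non-degeneracy is required of $U$. In exchange the solutions may hit the origin, and then they bounce back with the same energy along the line of arrival. Our aim is a simpler proof of this theorem.

The Keplerian orbits of a given minimal period form a compact family only after the rectilinear ones are added, so some regularization is called for. The proof in \cite{BOZ} takes place in an extended phase space. It uses the Levi-Civita map for $N=2$, and the Kustaanheimo--Stiefel map followed by symplectic reduction for $N=3$. A computation with the monodromy operator then allows the use of a bifurcation theorem of Weinstein \cite{Wei73}. Later Zhao \cite{Zha} obtained a stronger result: infinitely many periodic solutions, in any dimension and with no smallness assumption. He combined Moser's regularization, action-angle charts, a rescaling and a local Rabinowitz--Floer argument. Variational methods on loop spaces have also given non-perturbative results for special classes of perturbations: one solution when $N=2$ and $U$ is subquadratic \cite{BDP}, and infinitely many when $N=2,3$ and $U$ is linear in $u$ \cite{BOV}.

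The proof below uses no bifurcation theorem, no reduction and no infinite-dimensional analysis. It needs only the calculus of differential forms and the smooth dependence of solutions on data, and it rests on two observations. First, the perturbation adds the term $\ve U\,dt$ to the Poincar\'e--Cartan form. In suitable variables both $t$ and $u$ are smooth across collisions, so this term is smooth too, and we get a regular $T$-periodic system with a Poincar\'e map. Second, follow an orbit of this system for one period and return to the initial point along a segment. For $\ve=0$ the action of this loop is
$$
\frac{3T}{2L^2}-L\sin\frac{T}{L^3},
$$
where $L^2$ is the major semi-axis. This function has a strict local minimum at every $L$ for which $T$ is a Keplerian period. A local minimum persists for small $\ve$, and at the minimum the segment shrinks to a point.

The ingredients have a long history. The change of variables is Moser's \cite{Mos70}, extended to all negative energies by scaling as in \cite{LS,HdL}, and its phase space is Souriau's Kepler manifold \cite{Sou}. The accompanying shift of time is Kepler's equation. A shift of this kind is applied to \eqref{eq} in \cite{Zha}, the work closest to ours in this respect. The action of an orbit closed by a segment is a version of Poincar\'e's generating function (see \cite{Wei72}), and related functions were used to find periodic orbits by Moser \cite{Mos78} and Ginzburg \cite{Gin}. Our contribution is to combine these ideas so that the theorem reduces to the formula above. No result from these papers is assumed.

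Section \ref{sec2} contains the minimization argument. The theorem is stated precisely in Section \ref{sec3} and proved in Section \ref{sec4}. Section \ref{sec5} collects a few comments.

\section{Bifurcation from a set of minima}\label{sec2}

We write the points of $\R^{2n}$ as $x=(\xi,\eta)$ and put $\omega=\sum_i d\eta_i\wedge d\xi_i$. Let $\mathcal O\subset\R^{2n}$ be open, and let $M\subset\mathcal O$ be an embedded submanifold such that $\omega$ is non-degenerate on each $T_xM$. Let $\theta$ be the variable in $\T=\R/T\mathbb Z$. We consider $1$-forms $\Lambda_\ve$ on $\T\times\mathcal O$, smooth in $(\theta,x,\ve)$ for $\ve\in[0,1]$, with
$$
\Lambda_0=\eta\cdot d\xi-h(x)\,d\theta
$$
for some function $h$. On vectors with no $\theta$-component, $d\Lambda_0$ agrees with $\omega$.

Let $\mathcal D\subset\T\times M\times[0,1]$ be the set of points $(\theta,x,\ve)$ at which $d\Lambda_\ve$ is non-degenerate on $\{0\}\times T_xM$. This set is relatively open and contains $\{\ve=0\}$. At a point of $\mathcal D$ the linear equations
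$$
d\Lambda_\ve\big((1,X),(0,Y)\big)=0\qquad\mbox{for all }Y\in T_xM
$$
have a unique solution $X=X_\ve(\theta,x)\in T_xM$, which is smooth on $\mathcal D$. By skew-symmetry, $(1,X_\ve)$ spans the kernel of the restriction of $d\Lambda_\ve$ to $\T\times M$. We look for $T$-periodic solutions of
\begin{equation}\label{sys}
x'=X_\ve(\theta,x),\qquad {}'=d/d\theta,
\end{equation}
that is, for fixed points of the Poincar\'e map $P_\ve:x(0)\mapsto x(T)$.

Given an initial point $x\in M$, let $\gamma$ be the loop in $\T\times\mathcal O$ formed by the orbit $(\theta,x(\theta))$, $0\le\theta\le T$, followed by the segment
$$
\big(0,\;sx+(1-s)P_\ve(x)\big),\qquad 0\le s\le1 .
$$
The segment need not lie in $\T\times M$. We define
$$
F_\ve(x)=\oint_\gamma\Lambda_\ve .
$$
This makes sense when the solution exists up to $\theta=T$ and the segment stays in $\T\times\mathcal O$. These conditions define a relatively open set of pairs $(x,\ve)$, on which $F_\ve(x)$ is smooth.

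\begin{proposition}\label{prop}
Let $\Sigma\subset M$ be a non-empty compact set of fixed points of $P_0$. Assume that
\begin{itemize}
\item[(a)] $\Sigma$ is the set of minimum points of $F_0$ on some compact neighborhood $B$ of $\Sigma$ in $M$,
\item[(b)] for each $x\in\Sigma$, $-1$ is not an eigenvalue of $dP_0(x):T_xM\to T_xM$.
\end{itemize}
Then for all small $\ve$ the map $P_\ve$ has a fixed point $x_\ve$, and $\operatorname{dist}(x_\ve,\Sigma)\to0$ as $\ve\to0$.
\end{proposition}

\begin{proof}
For small $\ve$ the function $F_\ve$ is defined on $B$. Let $x_\ve$ be a point where it attains its minimum on $B$. Since $F_\ve\to F_0$ uniformly on $B$, condition (a) gives $\operatorname{dist}(x_\ve,\Sigma)\to0$. Hence, for small $\ve$, the point $x_\ve$ is interior to $B$ and $dF_\ve(x_\ve)=0$.

We now compute $dF_\ve$. Every smooth family of arcs $\gamma(\sigma,s)$ satisfies
$$
\partial_\sigma\big[\Lambda_\ve(\partial_s\gamma)\big]=d\Lambda_\ve(\partial_\sigma\gamma,\partial_s\gamma)+\partial_s\big[\Lambda_\ve(\partial_\sigma\gamma)\big].
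$$
Move $x$ inside $M$ with velocity $Y\in T_xM$, and integrate this identity over the two arcs of the loop. The boundary terms cancel because the loop is closed. On the orbit the term with $d\Lambda_\ve$ vanishes, because $\partial_s\gamma=(1,X_\ve)$ and $\partial_\sigma\gamma$ is tangent to $\T\times M$. Only the segment contributes:
\begin{equation}\label{dF}
dF_\ve(x)Y=\int_0^1 d\Lambda_\ve\big(sY+(1-s)\,dP_\ve(x)Y,\;x-P_\ve(x)\big)\,ds .
\end{equation}
Here $d\Lambda_\ve$ is evaluated at the points of the segment, on vectors with no $\theta$-component.

Suppose that there is a sequence $\ve_j\to0$ such that the points $x_j=x_{\ve_j}$ and $y_j=P_{\ve_j}(x_j)$ are different. Along a subsequence,
$$
x_j\to x\in\Sigma,\qquad y_j\to P_0(x)=x,\qquad \frac{x_j-y_j}{|x_j-y_j|}\to w .
$$
The unit vector $w$ is a limit of secants of $M$ with both ends tending to $x$, so $w\in T_xM$. Given $Y\in T_xM$, choose $Y_j\in T_{x_j}M$ with $Y_j\to Y$. Divide the equation $dF_{\ve_j}(x_j)Y_j=0$ by $|x_j-y_j|$ and pass to the limit in \eqref{dF}. The result is
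$$
\tfrac12\,\omega\big(Y+dP_0(x)Y,\,w\big)=0\qquad\mbox{for all }Y\in T_xM .
$$
By (b), the map $\mathrm{Id}+dP_0(x)$ sends $T_xM$ onto itself. As $\omega$ is non-degenerate on $T_xM$, we get $w=0$, a contradiction.
\end{proof}

\section{Main result}\label{sec3}

From now on $N\ge1$ is arbitrary, $T>0$ is fixed, and $U:\R\times\R^N\times[0,1]\to\R$ is a $\mathcal C^\infty$ function with $U(t+T,u,\ve)=U(t,u,\ve)$. For $N=2,3$ the next statement is Theorem 3.1 in \cite{BOZ}.

\begin{theorem}\label{main}
For every integer $l\ge1$ there is $\ve_*>0$ such that, whenever $0<\ve<\ve_*$, the system \eqref{eq} has at least $l$ generalized $T$-periodic solutions.
\end{theorem}

The notion of solution is the one introduced in that paper.

\begin{definition}\label{def}
A continuous function $u:\R\to\R^N$ is a \emph{generalized solution} of \eqref{eq} when
\begin{itemize}
\item[(i)] its zeros form a discrete set $Z$,
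\item[(ii)] on $\R\setminus Z$ it is of class $\mathcal C^\infty$ and solves \eqref{eq},
\item[(iii)] the direction $u/|u|$ and the energy $\frac12|\dot u|^2-1/|u|$ have finite two-sided limits at each point of $Z$.
\end{itemize}
\end{definition}

\section{Proof in any dimension}\label{sec4}

\subsection{The regularized system}\label{sec41}

We take $n=N+1$ and write $\xi=(\xi_0,\hat\xi)$ and $\eta=(\eta_0,\hat\eta)$, with $\hat\xi,\hat\eta\in\R^N$. Let $L=|\eta|$ and
$$
\mathcal O=\{\eta\ne0\},\qquad M=\{(\xi,\eta)\in\mathcal O:\ |\xi|=1,\ \xi\cdot\eta=0\}.
$$
Thus $M$ is the cotangent bundle of $\mathbb S^N$ without its zero section. The restriction of $\omega$ to $M$ is the canonical symplectic form, and so it is non-degenerate. On $\R\times\mathcal O$ we define the smooth functions
\begin{equation}\label{tu}
t=\theta+L^2\eta_0,\qquad u=L\big((1-\xi_0)\,\hat\eta+\eta_0\,\hat\xi\big)
\end{equation}
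and the smooth $1$-form
$$
\Lambda_\ve=\eta\cdot d\xi+\frac{d\theta}{2L^2}+\ve\,U(t,u,\ve)\,dt .
$$
This form is invariant under $\theta\mapsto\theta+T$, so we are in the setting of Section \ref{sec2}.

For $\ve=0$ the system \eqref{sys} is
\begin{equation}\label{geo}
\xi'=\frac{\eta}{L^4},\qquad \eta'=-\frac{\xi}{L^2}.
\end{equation}
Indeed, this field is tangent to $M$ and preserves $L$. Together with $\theta'=1$, its contraction with $d\Lambda_0=\omega-L^{-3}dL\wedge d\theta$ is $-L^{-2}\xi\cdot d\xi-L^{-4}\eta\cdot d\eta+L^{-3}dL$, which vanishes on $M$.

\begin{lemma}\label{lem}
Let $K\subset M$ be compact. For all small $\ve$, every $T$-periodic solution of \eqref{sys} lying in $K$ defines, through \eqref{tu}, a generalized $T$-periodic solution of \eqref{eq} with energy $-1/(2L^2)$.
\end{lemma}

\begin{proof}
By \eqref{geo} and compactness there is $\ve_1>0$ such that $X_\ve$ is defined on $\T\times K$, with non-zero $\xi$-component, for all $\ve\in[0,\ve_1]$. We only consider these values of $\ve$.

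\smallskip\noindent
\emph{The change of variables.} On $M$ we have
$$
|\hat\xi|^2=1-\xi_0^2,\qquad \hat\xi\cdot\hat\eta=-\xi_0\eta_0,\qquad \hat\xi\cdot d\hat\xi=-\xi_0\,d\xi_0 .
$$
The first two relations give $u\cdot\hat\xi=L\eta_0(1-\xi_0)$ and $|u|^2=L^4(1-\xi_0)^2$. With $e=(1,0,\dots,0)$, it follows that
\begin{equation}\label{mod}
|u|=L^2(1-\xi_0)=\tfrac12L^2\,|\xi-e|^2 .
\end{equation}
On the part $W$ of $\R\times M$ where $\xi\ne e$ we put
$$
v=-\frac{\hat\xi}{L(1-\xi_0)},\qquad \Psi=(t,u,v):W\to\R\times(\R^N\setminus\{0\})\times\R^N .
$$
Then $u\cdot v=-\eta_0$ and
\begin{equation}\label{en}
\frac{|v|^2}{2}-\frac1{|u|}=\frac{1}{L^2(1-\xi_0)}\Big(\frac{1+\xi_0}{2}-1\Big)=-\frac1{2L^2}.
\end{equation}
Let $H_\ve=\frac12|v|^2-1/|u|-\ve U(t,u,\ve)$ be the Hamiltonian of \eqref{eq}. On $W$ we compute
\begin{align*}
-u\cdot dv&=\frac{u\cdot d\hat\xi}{L(1-\xi_0)}+(u\cdot v)\Big(\frac{dL}{L}-\frac{d\xi_0}{1-\xi_0}\Big)\\
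&=\hat\eta\cdot d\hat\xi-\frac{\eta_0\xi_0\,d\xi_0}{1-\xi_0}-\eta_0\frac{dL}{L}+\frac{\eta_0\,d\xi_0}{1-\xi_0}
\;=\;\eta\cdot d\xi-\eta_0\frac{dL}{L},\\[4pt]
-H_\ve\,dt&=\frac{d\theta}{2L^2}+\eta_0\frac{dL}{L}+\frac{d\eta_0}{2}+\ve U\,dt .
\end{align*}
The sum of these two forms is $\Lambda_\ve+\frac12d\eta_0$. Therefore
\begin{equation}\label{pull}
d\Lambda_\ve=\Psi^*\Omega_\ve,\qquad\mbox{where}\quad\Omega_\ve=\sum_i dv_i\wedge du_i-dH_\ve\wedge dt .
\end{equation}

\smallskip\noindent
\emph{The equation outside collisions.} By \eqref{pull}, a vector annihilated by $d\Psi$ lies in the kernel of $d\Lambda_0$, so it is a multiple of $(1,X_0)$. But \eqref{tu} and \eqref{geo} give $dt(1,X_0)=1-\xi_0>0$ on $W$. Hence $d\Psi$ is injective, and it is bijective because both spaces have dimension $2N+1$. It follows that $d\Psi$ maps the kernel of $d\Lambda_\ve$ onto the kernel of $\Omega_\ve$, which is the line defined by Hamilton's equations. At each point of $W$ with $x\in K$ we thus have
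\begin{equation}\label{rho}
d\Psi(1,X_\ve)=\rho_\ve\,\Big(1,\;v,\;-\frac{u}{|u|^3}+\ve\nabla_uU\Big),\qquad\rho_\ve\ne0 .
\end{equation}
The number $\rho_\ve=dt(1,X_\ve)$ is continuous in $\ve\in[0,\ve_1]$ and positive for $\ve=0$, so it is always positive.

Now take a $T$-periodic solution of \eqref{sys} in $K$, and let $t(\theta)$ and $u(\theta)$ be the smooth functions obtained from \eqref{tu}. Since $\xi'\neq0$, the set $C=\{\theta:\xi(\theta)=e\}$ is discrete. We have $t'>0$ outside $C$ and $t(\theta+T)=t(\theta)+T$. So $t(\cdot)$ is an increasing homeomorphism of $\R$, with smooth inverse outside $t(C)$, and $u\circ t^{-1}$ is continuous and $T$-periodic. By \eqref{mod} its set of zeros is $t(C)$, and by \eqref{rho} it solves \eqref{eq} elsewhere, with velocity $v$. This proves (i) and (ii) in Definition \ref{def}.

\smallskip\noindent
\emph{Collisions.} By \eqref{en} the energy is $-1/(2L^2)$, which is continuous for all $\theta$. If $\theta_0\in C$, then \eqref{mod} and $\xi'(\theta_0)\neq0$ show that $|u(\theta)|/(\theta-\theta_0)^2$ has a finite positive limit at $\theta_0$. Since $u(\theta)$ is smooth, Taylor's formula gives $u(\theta)=(\theta-\theta_0)^2(a+o(1))$ for some vector $a\ne0$. Hence $u/|u|\to a/|a|$ from both sides, and (iii) holds.
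\end{proof}

\subsection{Periodic manifolds and their action}\label{sec42}

The flow of \eqref{geo} is a rotation with angular velocity $L^{-3}$. With $\varphi=T/L^3$,
$$
P_0(\xi,\eta)=(\xi^*,\eta^*)=\Big(\xi\cos\varphi+\frac{\eta}{L}\sin\varphi,\;\eta\cos\varphi-L\xi\sin\varphi\Big).
$$
For each integer $k\ge1$ the compact hypersurface
$$
\Sigma_k=\{x\in M: L=L_k\},\qquad L_k=\Big(\frac{T}{2\pi k}\Big)^{1/3},
$$
consists of fixed points of $P_0$. In particular $F_0$ is defined near $\Sigma_k$. We check that $\Sigma_k$ satisfies the assumptions of Proposition \ref{prop}.

\smallskip\noindent
\emph{Condition} (a). The integral of $\Lambda_0$ along the orbit is
$$
\int_0^T\Big(\eta\cdot\xi'+\frac1{2L^2}\Big)\,d\theta=\frac{3T}{2L^2}.
$$
Along the segment $\theta$ is constant, and the integral is
$$
\tfrac12(\eta+\eta^*)\cdot(\xi-\xi^*)=\tfrac12(\eta^*\cdot\xi-\eta\cdot\xi^*)=-L\sin\varphi .
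$$
Hence $F_0=f(L)$, where
$$
f(L)=\frac{3T}{2L^2}-L\sin\varphi,\qquad \frac{df}{dL}=-\sin\varphi-3\varphi\,(1-\cos\varphi).
$$
At $L=L_k$ we have $\varphi=2\pi k$, so that
$$
\frac{df}{dL}(L_k)=0,\qquad \frac{d^2f}{dL^2}(L_k)=-\frac{d\varphi}{dL}(L_k)=\frac{6\pi k}{L_k}>0 .
$$
Thus (a) holds with $B=\{x\in M:|L-L_k|\le\delta\}$ for a small $\delta>0$.

\smallskip\noindent
\emph{Condition} (b). Let $x\in\Sigma_k$ and suppose that $dP_0(x)Y=-Y$. From $L\circ P_0=L$ we get $dL(Y)=0$, so $Y$ is tangent to $\Sigma_k$. Since $P_0$ is the identity on $\Sigma_k$, we also have $dP_0(x)Y=Y$. Hence $Y=0$.

\subsection{The perturbation argument}

Fix $l\geq1$ and let $K=\{x\in M: L_l/2\le L\le 2L_1\}$. For small $\ve$ and $k=1,\dots,l$, Proposition \ref{prop} gives a $T$-periodic solution of \eqref{sys} whose initial point approaches $\Sigma_k$ as $\ve\to0$. The flow of \eqref{geo} preserves $L$, so by continuous dependence $L\to L_k$ uniformly along this solution. In particular the solution lies in $K$ when $\ve$ is small. Lemma \ref{lem} turns it into a generalized $T$-periodic solution of \eqref{eq}, whose energy converges uniformly to
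$$
-\frac1{2L_k^2}=-\frac12\Big(\frac{2\pi k}{T}\Big)^{2/3}.
$$
These $l$ numbers are distinct, so the $l$ solutions are distinct for small $\ve$. Theorem \ref{main} is proved. \qed

\section{Miscellaneous remarks}\label{sec5}

\subsection{The choice of the independent variable}

For $\ve=0$ the angle $\theta/L^3$ is the eccentric anomaly up to a constant, and the first formula in \eqref{tu} is Kepler's equation. The Ligon--Schaaf map \cite{LS,HdL} also leads to the flow \eqref{geo}, but it keeps $t$ as the independent variable. Since $|u|$ behaves like $|t-t_0|^{2/3}$ at a collision, the position is not a smooth function of the Ligon--Schaaf coordinates. The use of $\theta$ is what makes the perturbation smooth.

\subsection{Perturbations defined near the origin}

By \eqref{mod}, $|u|\le2L^2$ on $M$, and $L_k\to0$ as $k\to\infty$. Suppose that $U$ is defined only for $u$ in a neighborhood of the origin. After multiplying $U$ by a cut-off function we can apply the proof to $l$ large values of $k$, and the solutions found stay in the region where $U$ was not changed. This recovers the local version of the theorem due to Ortega and Zhao \cite{OZ}.

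\subsection{Scope of the argument}

We obtain one solution near each $\Sigma_k$, which is all that Theorem \ref{main} requires. We do not recover the lower bound by Lusternik--Schnirelmann category that comes with Weinstein's theorem. Our estimates are not uniform in $k$, so they do not give the non-perturbative result of \cite{Zha} either.

\end{document}
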